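\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cF{\mathcal{F}}
\def\bF{\overline{\mathcal{F}}}
\def\cK{\mathcal{K}}
\def\cW{\mathcal{W}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\dt{\tilde{d}}
\def\dmin{d_{min}}

\begin{document}

\begin{center}\LARGE
The probability of an impact at an orbit crossing\\
in the restricted 3-body problem
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We derive \"Opik's formula for the probability that an asteroid hits a planet
from the equations of the spatial elliptic restricted 3-body problem. The
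planet has mass $\mu\to0$ and radius $\varrho$. The initial conditions of the
asteroid have a continuous density, and the secular evolution produces a
transversal orbit crossing after a time of order $1/\mu$. For
$0<\varrho\le\mu^{2/3}/\log(1/\mu)$ we find the exact asymptotics of the
probability of an impact at the first crossing. It is proportional to the cross
section of the planet, gravitational focusing included, and inversely
proportional to the secular rate of change of the signed orbit distance. We
also find the joint law of the epoch, the velocity and the position on the
$b$-plane of the impact. If $\varrho$ exceeds $\mu$ by a power of
$\log(1/\mu)$, the same formula gives the mean number of close approaches after
any number of crossings. No statistical assumption is made on the dynamics. The
proof rests on an averaging theorem valid for each individual non-resonant
solution, until its distance from the planet drops to $\mu$ times a power of
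$\log(1/\mu)$.
\end{abstract}

\section{Introduction}

For most of the time the trajectory of a planet-crossing asteroid is too far
from that of the planet for an impact to be possible. Secular perturbations
deform it slowly, and at isolated epochs the orbit distance $\dmin$, or MOID,
passes through zero. The risk of an impact is concentrated around these orbit
crossings, and one would like to know how large it is.

The standard answer goes back to \"Opik \cite{opik} and Wetherill
\cite{wetherill}; see also \cite{greenberg}, \cite{JM}. Let $\mu$ and $\varrho$
be the mass and the radius of the planet, in the units of
Section~\ref{s:aver}. Let $V,V'$ be the velocities of the asteroid and the
planet at the crossing point, $P,P'$ their periods, and $U=V-V'$. Let $\dot d$
be the rate at which the orbit distance, taken with a sign, passes through
zero. Integrating the \"Opik--Wetherill collision rate over the crossing gives
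the probability
\begin{equation}
p=\frac{\pi b^2\,|U|}{P\,P'\,|V\times V'|\,|\dot d|}\,,\qquad
b^2=\varrho^2+\frac{2\mu\varrho}{|U|^2}\,.
\label{opik}
\end{equation}
Contributions of this form are added along Lidov--Kozai cycles to compute
impact frequencies in \cite{VPN}, \cite{PV} and, recently, in \cite{LL}. In all
these works the motion near the crossing is linearized and the phases of the
two bodies are assumed to be uniformly distributed.

When the secular evolution is caused by the planet that is being crossed, even
the meaning of $\dot d$ is not obvious, because the averaged equations are
singular at $\dmin=0$. Generalized solutions passing through the singularity
were introduced in \cite{GM98}, \cite{G02}. Gronchi and Tardioli \cite{GT}
proved that the signed orbit distance of \cite{GTommei} is continuously
differentiable along them. Thus the averaged problem assigns a value to every
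term of \eqref{opik}.

To our knowledge it has not been proved that \eqref{opik} is a probability for
the 3-body problem itself. The known rigorous results on collisions are of a
different kind. Collision orbits have measure zero \cite{saari}, \cite{FK}, and
in the planar circular problem they are $O(\mu^{1/20})$-dense in an open set
\cite{GKZ}. Formula \eqref{opik} meets two difficulties. First, the natural
scaling is $\varrho\asymp\mu$, in which both terms of $b^2$ matter (for the
Earth $\varrho\approx14\mu$). Then $p$ is of order $\mu$, far below the measure
of the set of initial conditions that averaging theorems discard near
resonances. Second, during one crossing the asteroid enters the Hill sphere a
number of times whose mean is of order $\mu^{-1/3}$, so its phase at the time
of the impact cannot be computed by perturbation theory.

In this paper we prove \eqref{opik} for the spatial elliptic restricted
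problem, as $\mu\to0$, at the first transversal crossing and for all
$0<\varrho\le\mu^{2/3}/\log(1/\mu)$ (Theorem~\ref{main}). We also prove that
the impacts are uniformly distributed on the $b$-plane, and we determine the
law of their epoch and velocity (Theorem~\ref{law}). For later crossings we
obtain the mean number of close approaches (Theorem~\ref{several}).

We count the solutions at the surface of the planet, where Liouville's theorem
gives their flux exactly, and then follow them backwards. Flux arguments are
classical in kinetic theory, and are used for collision orbits in \cite{FK}.
The solutions we have to follow form a very small set, so we need estimates for
each of them. These are given by Theorem~\ref{averaging}. Its proof cuts off
the singularity, as is done in \cite{GKZ}, and uses an idea familiar from the
theory of two-frequency systems and from Nekhoroshev's theorem (see
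\cite{AKN}): a frequency cannot move far without going through non-resonant
zones.

Section~\ref{s:aver} recalls what we need about the orbit distance and the
averaged equations. In Section~\ref{s:single} we compare individual solutions
with the generalized ones, and in Section~\ref{s:past} we apply the comparison
to the solutions that end in an impact. The impact probability is computed in
Section~\ref{s:prob}, and Section~\ref{s:later} deals with later crossings.

\section{Orbit distance and averaged equations}
\label{s:aver}

We set equal to $1$ Gauss' constant, the total mass of the Sun and the planet,
and the semimajor axis of the planet. The heliocentric position $X'$ of the
planet follows a fixed Keplerian motion, circular or elliptic, with velocity
$V'$ and mean anomaly $\ell'=t$. The position $X$ of the asteroid satisfies
\begin{equation}
\ddot X=-\frac{X}{|X|^3}+\mu\nabla_XR\,,\qquad
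R=\frac1{|X-X'|}-\frac{X\cdot X'}{|X'|^3}-\frac1{|X|}\,.
\label{full}
\end{equation}
We put $V=\dot X$, $\xi=X-X'$, $w=\dot\xi$, $r=|\xi|$. Near the planet
\eqref{full} reads
\begin{equation}
\ddot\xi=-\mu\frac{\xi}{r^3}+\Gamma\,,\qquad
\Gamma=-(1-\mu)\Bigl(\frac{X}{|X|^3}-\frac{X'}{|X'|^3}\Bigr)=O(r)\,.
\label{relative}
\end{equation}

Let $E=(L,G,Z,g,z)$ be Delaunay's elements of the osculating trajectory. They
range in $\cP=\{|Z|<G<L\}\times\T^2$, where $\T=\R/2\pi\mathbb Z$. Let $\ell$
be the mean anomaly and $n=L^{-3}$ the mean motion. The map
$(X,V)\mapsto(E,\ell)$ preserves volume. For $E$ in a compact set we have
\begin{equation}
\dot E=\mu\,\cF(E,\ell,\ell')\,,\qquad \dot\ell=n+O(\mu/r^2)\,,\qquad
\cF=\frac{\partial E}{\partial V}\,\nabla_XR\,,
\label{gauss}
\end{equation}
and the derivatives of order $j\geq0$ of $\cF$ are $O(r^{-2-j})$.

The orbit distance $\dmin(E)$ is the minimum of $r$ over
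$(\ell,\ell')\in\T^2$. It is a locally Lipschitz function, and its zero set
$\Sigma$ is the orbit crossing set. For $E\notin\Sigma$ let $\bF(E)$ be the
mean of $\cF$ over $\T^2$. In the slow time $\tau=\mu t$ the averaged equations
are
\begin{equation}
\frac{dE}{d\tau}=\bF(E)\,.
\label{averaged}
\end{equation}
The last two terms of $R$ do not contribute to $\bF$. The $L$ component of
$\bF$ vanishes, and the other four form a Hamiltonian vector field.

Consider a point of $\Sigma$ at which the trajectories have only one common
point and all the critical points of $(\ell,\ell')\mapsto r^2$ are
non-degenerate. In particular $V\times V'\ne0$ at the common point. The
following facts hold in a neighborhood of such a configuration.
\begin{itemize}
\item[(A)] There is an analytic function $\dt$, the signed orbit distance, with
$|\dt|=\dmin$ \cite{GTommei}. The minimum of $r$ is attained at a single point
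$(\ell_h,\ell_h')$, analytic in $E$. By \cite[Lemma 4.1]{GT} and compactness,
on $\T^2$ we have
\begin{equation}
r\asymp|\dt|+\mathrm{dist}\bigl((\ell,\ell'),(\ell_h,\ell_h')\bigr)\,.
\label{comparable}
\end{equation}
\item[(B)] The restrictions of $\bF$ to $\{\pm\dt>0\}$ extend to Lipschitz
vector fields $\bF^\pm$ \cite[Theorem 4.2]{GT}. On $\Sigma$ we set
$\bF=\bF^+$.
\item[(C)] On $\Sigma$ we have $\nabla\dt\cdot\bF^+=\nabla\dt\cdot\bF^-$, so
that $\nu=\nabla\dt\cdot\bF$ is continuous
\cite[Proposition 4 and its proof]{GT}.
\end{itemize}

\begin{definition}
A configuration as above is a \emph{regular crossing} if $\nu\neq0$ there. A
compact set $\cK\subset\cP$ is \emph{regular} if $\cK\cap\Sigma$ consists of
regular crossings. A \emph{regular arc} is a continuous curve in a regular set,
defined on a compact interval, that meets $\Sigma$ finitely many times and
solves \eqref{averaged} at all other times.
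\end{definition}

Regular arcs are the generalized solutions of \cite{GT} whose crossings are
transversal. By (B) and (C) a regular arc is determined by any of its points,
nearby points also give regular arcs, and the dependence is continuous. We
denote the resulting flow by $\Phi^\tau$. It preserves the measure $dE$, since
$\bF$ is divergence free on each side of $\Sigma$ and its normal component is
continuous.

Small compact neighborhoods of a regular set are regular. Given a regular set
$\cK$ we choose $\delta>0$ so small that (A), (B), (C) and $|\nu|\ge c$ hold on
a neighborhood of
\[
\cW=\{E\in\cK:\dmin(E)\le\delta\}\,,
\]
and that
\begin{equation}
|w|^2-|\xi\cdot\Gamma|\ge c\qquad\mbox{if }E\in\cK\mbox{ and }r\le\delta\,.
\label{speed}
\end{equation}
Here and below $c,C$ are positive constants. They may depend on the compact
sets and on the intervals of slow time under consideration, but not on $\mu$ or
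$\varrho$. The mass $\mu$ is always assumed small enough.

The signed distance is less sensitive to the attraction of the planet than the
other elements.

\begin{lemma}
For $E\in\cW$ we have $|\nabla\dt\cdot\cF|\le C/r$.
\label{milder}
\end{lemma}
\begin{proof}
Regard $\dt$ as a smooth function of $(X,V)$, so that
$\nabla\dt\cdot\cF=\partial_V\dt\cdot\nabla_XR$. If $X$ lies on the trajectory
of the planet, then $\dt=0$ whatever the velocity, hence $\partial_V\dt=0$
there. It follows that $|\partial_V\dt|\le Cr$, while
$|\nabla_XR|\le C/r^2$.
\end{proof}

\section{Averaging along individual solutions}
\label{s:single}

We use the following parameters, whose exponents have not been optimized:
\[
\Lambda=\log(1/\mu)\,,\qquad Q_0=\lceil\Lambda^2\rceil\,,\qquad
Q_1=Q_0^{22}\,,\qquad N=Q_1^{80}\,.
\]
Thus $N$ grows like a fixed power of $\Lambda$. Let $\|\cdot\|$ be the distance
from the nearest integer, and let
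\[
\cD(Q)=\Bigl\{n:\ \|qn\|\ge\frac1{Qq^2}\ \mbox{ for all integers }
1\le q\le Q^{10}\Bigr\}\,.
\]
In a bounded interval the complement of $\cD(Q)$ is a union of $O(Q^{20})$
intervals of total length $O(1/Q)$. We call $n$ \emph{non-resonant} if its
distance from the complement of $\cD(Q_0)$ exceeds $Q_0^{-21}$. The resonant
values in a bounded interval have measure $O(\Lambda^{-2})$.

Fix a regular set $\cK$. We say that a solution of \eqref{full} is
\emph{controlled} on a time interval if $E(t)\in\cK$ and $r(t)\ge N\mu$ there.
Along a controlled solution we set
\[
m(t)=\max\{N\mu,\dmin(E(t))\}\le r(t)\,.
\]

\begin{lemma}
If a solution is controlled on an interval $I$ of length at most $1$, then
\begin{equation}
\int_I\frac{dt}{r^2}\le\frac{C}{\min_Ir}\,,\qquad
\int_I\frac{dt}{r}\le C\Lambda\,.
\label{unit}
\end{equation}
If it is controlled between the times $s$ and $t$, and $h=1+|t-s|$, then
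\begin{gather}
|E(t)-E(s)|\le\frac{Ch}{N}\,,\qquad
|\ell(t)-\ell(s)-n(s)(t-s)|\le\frac{Ch^2}{N}\,,\label{shortE}\\
|\dmin(E(t))-\dmin(E(s))|\le C\mu\Lambda h\,.\label{shortd}
\end{gather}
Estimate \eqref{shortd} also holds for $\dt$ while $E\in\cW$.
\end{lemma}
\begin{proof}
By \eqref{relative} and \eqref{speed}, where $r\le\delta$ we have
\begin{equation}
(r^2/2)^{\cdot\cdot}=|w|^2-\mu/r+\xi\cdot\Gamma\ge c\,.
\label{convex}
\end{equation}
Hence on each component of $\{t\in I:r<\delta\}$ we have
$r^2\ge\min_Ir^2+c(t-t_m)^2$ for some $t_m$. Since $\dot r$ is bounded, at most
$C$ components meet $\{r\le\delta/2\}$. This gives \eqref{unit}, and
\eqref{shortE} follows from \eqref{gauss}. The time derivative of
$\dmin(E(t))$ is at most $C\mu/r$ in absolute value: in $\cW$ by
Lemma~\ref{milder}, and outside $\cW$ because there $r\ge\delta$. This gives
\eqref{shortd}.
\end{proof}

Next we average over a time block of polylogarithmic length.

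\begin{lemma}
Let $Q$ be $Q_0$ or $Q_1$, and $S=Q^{30}$. Consider a solution controlled on an
interval $J$ of length $S$, with $n(t_0)\in\cD(Q)$ for some $t_0\in J$, and put
$E_0=E(t_0)$. Then
\begin{equation}
\Bigl|\int_J\cF\,dt-S\,\bF(E_0)\Bigr|\le\frac CQ\int_J\frac{dt}{m(t)}\,.
\label{blockE}
\end{equation}
If moreover $E(t)\in\cW$ on $J$, then
\begin{equation}
\Bigl|\int_J\nabla\dt\cdot\cF\,dt-S\,\nu(E_0)\Bigr|\le\frac{CS\Lambda}{Q}\,.
\label{blockd}
\end{equation}
\label{block}
\end{lemma}
\begin{proof}
By \eqref{shortd} the function $m$ varies on $J$ by at most a factor $2$. Put
$\sigma=Q^{-4}$, $n_0=n(t_0)$ and $\cF_\sigma=\theta(r/\sigma)\cF$, where
$\theta:[0,\infty)\to[0,1]$ is smooth, vanishes on $[0,1]$ and equals $1$ on
$[2,\infty)$. The derivatives of order $j$ of $\cF_\sigma$ are
$O(\sigma^{-2-j})$. Brackets denote the mean over $\T^2$ at $E=E_0$.

\smallskip\noindent\emph{The smooth part.} In the time average of $\cF_\sigma$
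over $J$ we replace the solution by the Keplerian motion that agrees with it at
$t_0$. By \eqref{shortE} the error is at most $C\sigma^{-3}S^2/N\le C/Q$. The
Fourier coefficients of $\cF_\sigma(E_0,\cdot)$ are $O(Q^{28}|k|^{-5})$, for
$k\in\mathbb Z^2\setminus\{0\}$. The harmonics with $|k|>Q^{10}$ contribute
$O(Q^{-2})$. For the others $|k_1n_0+k_2|\ge1/(Q|k|^2)$, so their time averages
add up to at most $CQ^{29}S^{-1}\sum|k|^{-3}\le C/Q$. Therefore
\begin{equation}
\frac1S\int_J\cF_\sigma\,dt=\langle\cF_\sigma\rangle+O(1/Q)\,.
\label{smoothpart}
\end{equation}

\noindent\emph{The encounters.} Let $t_1,t_2\in J$ be two times with
$r\le2\sigma$. By \eqref{comparable} and \eqref{shortE} there is an integer $q$
such that
\[
t_2-t_1=2\pi q+O(\sigma)\,,\qquad\|qn_0\|\le C\sigma\,.
\]
If $1\le|q|\le Q$, then $\|qn_0\|\ge Q^{-3}$, a contradiction. Hence
$|t_2-t_1|$ is either less than $1$ or greater than $Q$. The times with
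$r\le2\sigma$ are thus covered by $CS/Q$ intervals of length $1$, and
\eqref{unit} yields
\begin{equation}
\int_J|\cF-\cF_\sigma|\,dt\le\frac{CS}{Q\,m(t_0)}\,.
\label{singpart}
\end{equation}

\noindent\emph{The mean values.} If $\dmin(E_0)\ge2\sigma$, then
$\langle\cF_\sigma\rangle=\bF(E_0)$. Otherwise $m(t_0)\le2\sigma$. In this case
\eqref{comparable} and (B) give
\[
|\langle\cF_\sigma\rangle|+|\bF(E_0)|\le C\log Q\le\frac{C}{Q\,m(t_0)}\,.
\]
Since $m$ is bounded above, \eqref{blockE} follows.

For \eqref{blockd} we repeat the argument with $\nabla\dt\cdot\cF$ in place of
$\cF$. The analogue of \eqref{smoothpart} is unchanged. By Lemma~\ref{milder}
and \eqref{unit}, the right hand side of \eqref{singpart} becomes
$CS\Lambda/Q$. By Lemma~\ref{milder} and \eqref{comparable}, the cut-off
changes the mean value by $O(\sigma)$.
\end{proof}

The mean motion must stay away from resonances for Lemma~\ref{block} to be used
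repeatedly. To show that it does, we use the two values of $Q$ together.

\begin{proposition}
Fix $T>0$. Consider a solution controlled on an interval $I$ of length at most
$T/\mu$, and assume that $n(t_0)$ is non-resonant at an endpoint $t_0$ of $I$.
Then:
\begin{itemize}
\item[(a)] $|n(t)-n(t_0)|\le Q_0^{-21}$ on $I$;
\item[(b)] if $E\in\cW$ on $[s,t]\subset I$ and $t-s\ge N$, then
$|\dt(E(t))-\dt(E(s))|\ge c\mu(t-s)$;
\item[(c)] for each $y\ge N\mu$ the set $\{t\in I:\dmin(E(t))\le y\}$ has
measure at most $Cy/\mu$, and consequently $\mu\int_Idt/m(t)\le C\Lambda$.
\end{itemize}
\label{passage}
\end{proposition}
\begin{proof}
Let $I'$ be the largest subinterval containing $t_0$ on which (a) holds. On
$I'$ we have $n\in\cD(Q_0)$. We first prove (b) and (c) on $I'$.

While $E\in\cW$ the sign of $\nu$ is constant and $|\nu|\ge c$. Since
$\Lambda/Q_0\to0$, estimate \eqref{blockd} shows that on each block of length
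$S_0=Q_0^{30}$ the function $\dt$ moves by at least $c\mu S_0$, always in the
same direction. On an incomplete block it moves by $O(\mu\Lambda S_0)=o(\mu N)$.
This proves (b).

For (c) we may assume $y\le\delta/2$. To go from $\dmin=\delta/2$ to
$\dmin=\delta$ takes a time at least $c/\mu$, because $|\dot E|\le C\mu$ in
that region. Hence the times with $\dmin\le y$ lie in at most $C$ intervals on
which $E\in\cW$. By (b), in each of these intervals they form a set of diameter
at most $Cy/\mu$. The bound on the integral follows.

Now divide $I'$ into consecutive blocks of length $S_1=Q_1^{30}$, with
endpoints $t_0,t_1,t_2,\dots$, and one shorter block. On each block $n$
oscillates by at most $CS_1/N$. The segments with endpoints
$n(t_j),n(t_{j+1})$, for $j<k$, cover the segment between $n(t_0)$ and
$n(t_k)$. We separate them into two classes.

Take first the segments with $n(t_j)\in\cD(Q_1)$. The $L$ component of $\bF$
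vanishes, so by \eqref{blockE} and (c) their lengths add up to at most
$C\Lambda/Q_1$. The other segments lie within distance $CS_1/N$ of the
complement of $\cD(Q_1)$. Their union, however many they are, has measure at
most
\[
C/Q_1+CQ_1^{20}S_1/N\le C/Q_1\,.
\]
We conclude that $|n(t)-n(t_0)|\le C\Lambda/Q_1=o(Q_0^{-21})$ on $I'$.
Therefore $I'=I$.
\end{proof}

\begin{theorem}
Let $\bar E:[0,T]\to\cP$ be a regular arc. For a sequence $\mu\to0$ consider
solutions of \eqref{full} and times $t_0=t_0(\mu)$ such that
$E(t_0)\to\bar E(0)$, $n(t_0)$ is non-resonant and $r(t_0)>N\mu$. Stop each
solution at the first time after $t_0$ at which $r=N\mu$, if there is one. Then
\[
E(t_0+\tau/\mu)-\bar E(\tau)\to0
\]
uniformly for $\tau\in[0,T]$ up to the stopping time. The same holds backwards
in time.
\label{averaging}
\end{theorem}
\begin{proof}
Take a regular set $\cK$ with the arc in its interior, and stop the solution
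also if $E$ reaches the boundary of $\cK$. Put $t_j=t_0+jS_0$. Let $\hat E$ be
the continuous function with $\hat E(t_0)=E(t_0)$ and slope $\mu\bF(E(t_j))$ on
$[t_j,t_{j+1}]$. By Proposition~\ref{passage}, \eqref{blockE} and
\eqref{shortE},
\[
|E-\hat E|\le C\Lambda/Q_0+CS_0/N\to0\,.
\]
The $\hat E$ are uniformly Lipschitz functions of $\tau$. Let $E_\infty$ be a
uniform limit along a subsequence. It solves \eqref{averaged} wherever it is
not on $\Sigma$. By Proposition~\ref{passage}(c) it is on $\Sigma$ only for a
null set of times. Near any of these times $\dt(E_\infty)$ is a Lipschitz
function with derivative $\nu(E_\infty)$ almost everywhere, so it is strictly
monotone. Thus $E_\infty$ is a regular arc, and it coincides with $\bar E$. In
particular the boundary of $\cK$ is not reached. None of the estimates depends
on the direction of time.
\end{proof}

\begin{remark}
Theorem~\ref{averaging} puts no condition on the phases. It allows any number
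of passages through the Hill sphere, whose radius is of order
$\mu^{1/3}\gg N\mu$.
\end{remark}

\section{The past of an impact}
\label{s:past}

Consider a state with $\xi\cdot w\le0$ and $u^2:=|w|^2-2\mu/r>0$. It lies on a
hyperbola of the planetocentric 2-body problem. Let $U$ be the velocity on the
incoming asymptote, so that $|U|=u$. Let $B\in U^\perp$ be the point where this
asymptote meets the $b$-plane $U^\perp$.

We write $\hat\xi=\xi/r$ and $\hat U=U/u$. The equation of the hodograph shows
that $w-U$ lies in the plane of the motion and is orthogonal to
$\hat U+\hat\xi$. So $w=U+\lambda(\hat U-\hat\xi)$, and taking norms we find
\[
\lambda=\frac{\mu}{r\,(u-w\cdot\hat\xi)}\,,\qquad
U=u\,\frac{w+\lambda\hat\xi}{u+\lambda}\,.
\]
These formulas hold also for radial motion. Suppose that $c\le u\le C$. Then
$0<\lambda\le C\mu/r$, $|\partial_wu|\le C|w|$ and
$|\partial_w\lambda|\le C\lambda|w|$. Using also
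$|w|\le C(1+\sqrt{\mu/r})$ we obtain
\begin{equation}
|w-U|\le C\min\bigl\{\mu/r,\sqrt{\mu/r}\bigr\}\,,\qquad
|\partial_wU|\le C|w|\,.
\label{Ubounds}
\end{equation}
Since $U$ is a first integral of the 2-body problem, along the solutions of
\eqref{relative} we have
\begin{equation}
|\dot U|=|\partial_wU\,\Gamma|\le C|w|\,r\le C(r+\mu)\,.
\label{Udot}
\end{equation}

An \emph{entry} is a time together with a state such that $r=\varrho$,
$\xi\cdot w<0$ and $u^2>0$. The entries at a given time correspond bijectively
to the pairs $(U,B)$ with $U\ne0$ and $|B|<b$, where $b=b(U)$ is defined in
\eqref{opik}.

Let $E(\ell',U)\in\Sigma$ be the elements of the state
$(X'(\ell'),V'(\ell')+U)$, when they belong to $\cP$. We denote by $\cO$ the
set of the points $\zeta=(\tau,\ell',U)$, with $\tau>0$, such that $E(\ell',U)$
is the final point of a regular arc of duration $\tau$. We denote by
$\cO_1\subset\cO$ the subset for which this arc has no other crossing. Both
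sets are open.

In the rest of this section we fix $(\ell',U)$ such that $E_*=E(\ell',U)$ is a
regular crossing. We consider a solution with an entry $(U,B)$ at the time
$t_*=\ell'$, where
\begin{equation}
0<\varrho\le\mu^{2/3}/\Lambda\,.
\label{range}
\end{equation}
The constants do not depend on $B$. We write $s=t_*-t$ and let
$(E_*,\ell_*(t))$ be the Keplerian motion that collides with the planet at
$t_*$ with relative velocity $U$. Its mean motion is $n_*$.

\begin{lemma}
There is $s_0>0$ such that for $0\le s\le s_0$ the distance $r$ increases with
$s$ and
\begin{equation}
cs\le r\le\varrho+C(s+\mu)\,.
\label{recede}
\end{equation}
Moreover, for $\mu^{3/4}\le s\le\mu^{1/3}$,
\begin{equation}
|E(t)-E_*|+|\ell(t)-\ell_*(t)|\le C(\mu^{2/3}+\mu/s)\,.
\label{match}
\end{equation}
\label{approach}
\end{lemma}
\begin{proof}
Let $U(t)$ be the asymptotic velocity of the osculating hyperbola. Follow the
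solution backwards as long as $\xi\cdot w<0$, $|U(t)-U|\le|U|/2$, and $r$ is
below a small constant. There
\[
(r^2/2)^{\cdot\cdot}=u^2+\mu/r+O(r^2)\ge c\,,
\]
so $r$ increases with $s$ and $r\ge cs$. Hence $|w|\le C(1+\sqrt{\mu/s})$,
which gives the upper bound in \eqref{recede}. By \eqref{Udot} we get
$|U(t)-U|\le Cs(\varrho+\mu+s)$. So the three conditions persist up to a fixed
time $s_0$.

For $s\le\mu^{1/3}$ the last estimate and \eqref{Ubounds} give
\[
|w-U|\le C\mu^{2/3}+C\min\bigl\{\mu/s,\sqrt{\mu/s}\bigr\}\,.
\]
Integrating, we find $|\xi+sU|\le C\mu^{2/3}$. On the Keplerian motion the
relative position is $-sU+O(s^3)$ and the relative velocity is $U+O(s^2)$.
This proves \eqref{match}.
\end{proof}

During the revolutions that precede the impact the orbit distance is tiny, and
earlier deep encounters have to be excluded by an arithmetic condition. Put
\[
M=\mu^{-1/3}\Lambda^{-2/3}\,,\qquad\eta=\mu^{1/3}\Lambda^{1/3}\,.
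\]
We call $n_*$ \emph{admissible} if $\|qn_*\|\ge\eta$ for $1\le q\le M$ and the
distance of $n_*$ from the complement of $\cD(Q_0)$ exceeds $3Q_0^{-21}$. In a
bounded interval the other values have measure
$O(M\eta+1/Q_0)=O(\Lambda^{-1/3})$.

\begin{lemma}
If $n_*$ is admissible, then the solution exists and satisfies
$r\ge c\mu^{1/3}$ for $\mu^{1/3}\le s\le M$.
\label{noreturn}
\end{lemma}
\begin{proof}
Follow the solution backwards from $s=\mu^{1/3}$, as long as $s\le M$ and
\begin{equation}
|E(t)-E_*|+|\ell(t)-\ell_*(t)|\le\mu^{1/3}\Lambda^{1/6}\,.
\label{bootstrap}
\end{equation}
Write $s=2\pi q+s'$ with $q$ integer and $|s'|\le\pi$. By \eqref{comparable},
the distance $r_*$ from the planet on the Keplerian motion satisfies
\[
r_*\ge c\,(|s'|+\|qn_*\|)\,.
\]
For $s\ge s_0$ this gives $r_*\ge c\eta$, and \eqref{bootstrap} implies
$r\ge r_*/2$. For $s\le s_0$ we have $r\ge cs$ by \eqref{recede}.

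The points $qn_*$, $0\le q\le M$, are at mutual distance at least $\eta$ modulo
$1$. Therefore
\[
\mu\int\frac{dt}{r^2}\le
C\mu\Bigl(\mu^{-1/3}+\sum_{1\le q\le M}\frac1{\|qn_*\|}\Bigr)
\le\frac{C\mu\Lambda}{\eta}=C\mu^{2/3}\Lambda^{2/3}\,.
\]
From \eqref{gauss} and \eqref{match} we obtain
\[
|E-E_*|\le C\mu^{2/3}\Lambda^{2/3}\,,\qquad
|\ell-\ell_*|\le CM\mu^{2/3}\Lambda^{2/3}=C\mu^{1/3}\,.
\]
These bounds improve \eqref{bootstrap}, which therefore holds up to $s=M$.
\end{proof}

We say that an impact is \emph{direct} if $\varrho\ge N\mu$, or if $r$
decreases from the first time at which $r\le N\mu$ until the impact.

\begin{proposition}
Let $(T,\ell',U)\in\cO_1$. Consider a sequence $\mu\to0$ along which $n_*$ is
admissible, radii satisfying \eqref{range}, and arbitrary vectors $B$ with
$|B|<b$. For small $\mu$ the following statements hold.
\begin{itemize}
\item[(a)] The solution exists for $0\le s\le T/\mu$, and $r>\varrho$ for
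$s>0$.
\item[(b)] For $s\ge\mu^{3/4}$ we have $r>N\mu$ and $n$ is non-resonant. In
particular the impact is direct.
\item[(c)] $E(t_*-\tau/\mu)\to\Phi^{-\tau}E_*$, uniformly for $\tau$ in compact
subsets of $(0,T]$.
\end{itemize}
\label{past}
\end{proposition}
\begin{proof}
Put $t_1=t_*-\mu^{3/4}$. By Lemma~\ref{approach},
\[
E(t_1)=E_*+O(\mu^{1/4})\,,\qquad r(t_1)>N\mu\,,\qquad
|\dt(E(t_1))|\le r(t_1)\le\varrho+C\mu^{3/4}\,.
\]
In particular $n(t_1)$ is non-resonant. We apply Theorem~\ref{averaging}
backwards from $t_1$ and show that the solution is never stopped.

For $s\le M$ this follows from Lemmas~\ref{approach} and \ref{noreturn}, which
also give $r>\varrho$. Choose $\tau_0\in(0,T)$ such that $\dmin<\delta$ on the
part $\tau\le\tau_0$ of the arc $\Phi^{-\tau}E_*$. For $M\le s\le\tau_0/\mu$,
up to the stopping time, we have $E\in\cW$. Then Proposition~\ref{passage}(b)
yields
\[
r\ge|\dt|\ge c\mu M-\varrho-C\mu^{3/4}\ge c'\mu^{2/3}\Lambda^{-2/3}
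>\max\{\varrho,N\mu\}\,.
\]
For $\tau_0\le\tau\le T$ the arc has no crossing, so there $r\ge c$. This
proves (a), (c) and the first part of (b). The mean motion stays non-resonant
by Proposition~\ref{passage}(a) and the admissibility of $n_*$.
\end{proof}

\section{The impact probability}
\label{s:prob}

Let the state at time $0$ be random, with a continuous probability density
$f(E,\ell)$ of compact support in $\cP\times\T$, independent of $\mu$. We put
\[
\bar f(E)=\frac1{2\pi}\int_\T f(E,\ell)\,d\ell\,.
\]
The \emph{impact} occurs at the first time $t\geq0$ at which $r\le\varrho$. If
it is an entry, its \emph{data} are $\zeta=(\mu t,\ t\bmod2\pi,\ U)$ and $B$.

We need two identities between measures.

\begin{lemma}
(a) On the entries at a given time,
\begin{equation}
|w\cdot\hat\xi|\,dA\,dw=|U|\,dB\,dU\,,
\label{fluxid}
\end{equation}
where $dA$ is the area on the sphere $r=\varrho$ and $dB$ is the area on
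$U^\perp$.

(b) Near a regular crossing, let $d\Sigma$ be the measure on $\Sigma$ defined
by $dE=d\dt\,d\Sigma$. The map $(\ell',U)\mapsto E(\ell',U)$ gives
\begin{equation}
d\ell'\,dU=\frac{n}{|V\times V'|}\,d\Sigma\,.
\label{sigmaid}
\end{equation}
\end{lemma}
\begin{proof}
(a) The map $(\xi,w)\mapsto(U,B)$ commutes with rotations, and both measures
are rotation invariant. Rotations act transitively on the level sets of $(u,h)$,
where $h=|\xi\times w|=u|B|$. So it is enough to compare the images of the two
measures in the $(u,h)$ plane. Let $w_1,w_2$ be the moduli of the radial and
transversal components of $w$. The images are
\[
4\pi\varrho^2\,w_1\,dw_1\;2\pi w_2\,dw_2\qquad\mbox{and}\qquad
u\;4\pi u^2\,du\;2\pi|B|\,d|B|\,,
\]
and both equal $8\pi^2uh\,du\,dh$.

(b) Let $\psi(E)$ be continuous and supported near the crossing. We integrate
$\psi$ over $\{r<\varepsilon\}$ with respect to
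$dX\,dV\,d\ell'=dE\,d\ell\,d\ell'$. In Cartesian coordinates we get
\[
\tfrac43\pi\varepsilon^3\int\psi(E(\ell',U))\,d\ell'\,dU+o(\varepsilon^3)\,.
\]
On the other hand, $r^2-\dt^2$ is to leading order a quadratic form in
$(\ell-\ell_h,\ell'-\ell_h')$, with determinant $|V\times V'|^2/n^2$ on
$\Sigma$. For fixed $E$ with $|\dt|<\varepsilon$ the set $\{r<\varepsilon\}$
therefore has area
$\pi(\varepsilon^2-\dt^2)\,n/|V\times V'|+o(\varepsilon^2)$. Integrating in
$\dt$ and comparing the two results gives \eqref{sigmaid}.
\end{proof}

For a continuous function $\chi$ with compact support in $\cO\times\R^3$ we
define
\begin{equation}
\mathcal I_\mu(\chi)=\frac1{2\pi\mu}\int_{\cO}b^2\,|U|\,
\bar f\bigl(\Phi^{-\tau}E(\ell',U)\bigr)
\int_{\mathbb D(U)}\chi(\zeta,\beta)\,d\beta\;d\tau\,d\ell'\,dU\,,
\label{Imu}
\end{equation}
where $\mathbb D(U)$ is the unit disk of $U^\perp$. Its natural size is
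$\varepsilon_\mu=(\varrho^2+\mu\varrho)/\mu$.

\begin{theorem}
Let $\varrho=\varrho(\mu)$ satisfy \eqref{range}, and let $\chi$ be continuous
with compact support in $\cO_1\times\R^3$. Evaluate $\chi(\zeta,B/b)$ at the
data of the impact, and set it equal to $0$ if these are not defined. Then, as
$\mu\to0$,
\begin{equation}
\mathbb E\bigl[\chi(\zeta,B/b)\bigr]=\mathcal I_\mu(\chi)+o(\varepsilon_\mu)\,.
\label{lawformula}
\end{equation}
The same formula holds if we count only the direct impacts of asteroids whose
initial mean motion is non-resonant.
\label{law}
\end{theorem}
\begin{proof}
The flow of \eqref{full} preserves volume. Hence the Lebesgue measure on the
initial conditions corresponds to the flux $|w\cdot\hat\xi|\,dA\,dw\,dt$
through the sphere $r=\varrho$. By \eqref{fluxid} the expectation equals
\[
\int\chi(\zeta,B/b)\,f(x(0))\,\kappa\;|U|\,dB\,dU\,dt\,.
\]
Here $x$ is the solution with entry $(U,B)$ at time $t$. The factor $\kappa$ is
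$1$ if $x$ exists on $[0,t]$ and this entry is an impact that we count, and is
$0$ otherwise.

Write $t=t_j=\ell'+2\pi j$, with $0\le\ell'<2\pi$ and $j$ integer, and write
$B=b\beta$. Let $y$ be the solution with entry $(U,B)$ at time $\ell'$.
Equation \eqref{full} is $2\pi$-periodic in time, so $x(0)=y(-2\pi j)$. The
expectation becomes
\begin{equation}
\frac1{2\pi\mu}\int b^2|U|\,\Psi_\mu\;d\beta\,d\ell'\,dU\,,\qquad
\Psi_\mu=2\pi\mu\sum_j\chi(\mu t_j,\ell',U,\beta)\,f(y(-2\pi j))\,\kappa_j\,.
\label{Psi}
\end{equation}
The functions $\Psi_\mu$ are uniformly bounded and supported in a fixed compact
set, on which $b^2\le C\mu\varepsilon_\mu$. It is therefore enough to prove
that
\begin{equation}
\Psi_\mu\to\int\chi(\tau,\ell',U,\beta)\,
\bar f\bigl(\Phi^{-\tau}E(\ell',U)\bigr)\,d\tau
\label{Psilimit}
\end{equation}
almost everywhere, along some subsequence of any given sequence $\mu\to0$.

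The map $(\ell',U)\mapsto n_*$ is a submersion, because $V\neq0$. So the points
of the compact set with non-admissible $n_*$ have measure tending to $0$. We
choose a subsequence along which these measures are summable. Then, for almost
every $(\ell',U)$, the number $n_*$ is irrational and eventually admissible.

Fix such a point. By Proposition~\ref{past}, eventually $\kappa_j=1$ in all the
terms where $\chi\neq0$, for both ways of counting. In these terms the elements
of $y(-2\pi j)$ are uniformly close to $\Phi^{-\mu t_j}E_*$, which stays away
from $\Sigma$. By \eqref{gauss}, when $j$ increases by $1$ the mean anomaly of
$y(-2\pi j)$ decreases by $2\pi n_*+o(1)$.

Given $\epsilon>0$, Weyl's theorem provides an integer $k$ such that
\[
\Bigl|\frac1k\sum_{i=0}^{k-1}f(E,\ell-2\pi in_*)-\bar f(E)\Bigr|<\epsilon
\qquad\mbox{for all }(E,\ell)\,.
\]
We group the terms of $\Psi_\mu$ into sets of $k$ consecutive ones. Up to an
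error $O(\epsilon)+o(1)$ we obtain a Riemann sum for the integral in
\eqref{Psilimit}. This completes the proof.
\end{proof}

We come to the main result. Suppose that each $E_0$ in the support of $\bar f$
is the initial point of a regular arc on $[0,T]$ with exactly one crossing, at
a time $\tau_c\in(0,T)$. Write $\Phi^{\tau_c}E_0=E(\ell'_c,U_c)$. The points
$(\tau_c,\ell_c',U_c)$ form a compact set $\cS\subset\cO_1$: these are the
encounters predicted by the averaged equations. We set
\begin{equation}
p(E_0)=\frac{n\,|U|}{4\pi\mu\,|\nu|\,|V\times V'|}
\Bigl(\varrho^2+\frac{2\mu\varrho}{|U|^2}\Bigr)\,,
\label{pE}
\end{equation}
where all quantities are evaluated at the crossing. This is formula
\eqref{opik}, with $P=2\pi/n$, $P'=2\pi$ and $\dot d=\mu\nu$.

\begin{theorem}
Under the assumptions above, let $0<\varrho\le\mu^{2/3}/\log(1/\mu)$. Let
$\cS'$ be any fixed neighborhood of $\cS$ with compact closure in
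$\cO_1\cap\{\tau<T\}$. Consider the following two events:
\begin{itemize}
\item[(i)] the asteroid hits the planet, with $\zeta\in\cS'$;
\item[(ii)] the initial mean motion is non-resonant, and the asteroid has a
direct impact before the time $T/\mu$.
\end{itemize}
As $\mu\to0$, each of them has probability
\[
(1+o(1))\int p(E_0)\,f(E_0,\ell)\,dE_0\,d\ell\,.
\]
\label{main}
\end{theorem}
\begin{proof}
In $\cO_1\cap\{\tau<T\}$ the function $\bar f(\Phi^{-\tau}E(\ell',U))$ vanishes
outside $\cS$. Take $\chi$ supported in this region and equal to $1$ for
$\zeta\in\cS$, $|\beta|\le1$. Since $\Phi^\tau$ preserves volume, the map
$(\tau,E)\mapsto E_0=\Phi^{-\tau}E$, with $E\in\Sigma$, satisfies
$dE_0=|\nu|\,d\tau\,d\Sigma$. Together with \eqref{sigmaid} this gives
\begin{equation}
\mathcal I_\mu(\chi)=\frac1{2\mu}\int
\frac{n\,b^2\,|U|}{|\nu|\,|V\times V'|}\,\bar f(E_0)\,dE_0
=\int p\,f\,dE_0\,d\ell\asymp\varepsilon_\mu\,.
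\label{change}
\end{equation}
The indicator function of $\{\zeta\in\cS'\}$ lies between two such functions
$\chi$. So Theorem~\ref{law} gives the result for (i), and its last statement
gives the lower bound for (ii).

It remains to show that (ii) implies (i) for small $\mu$. Otherwise there is a
sequence of counterexamples with $\mu\to0$, and we may assume that their
initial elements converge to some $E_0$. Let $t_2$ be the first time at which
$r=\max\{\varrho,N\mu\}$. Theorem~\ref{averaging} applies up to $t_2$, and
$\dmin(E(t_2))\to0$. Hence $\mu t_2\to\tau_c$ and
$E(t_2)\to E(\ell'_c,U_c)$. By \eqref{comparable} and \eqref{Ubounds}, we get
$t_2\to\ell'_c$ modulo $2\pi$ and $U(t_2)\to U_c$.

If $\varrho\ge N\mu$, then $t_2$ is the time of the impact. If not, $r$
decreases from $t_2$ until the impact. As in Lemma~\ref{approach}, $r^2$ is
uniformly convex during this phase. So the phase lasts a time $O(N\mu)$, and by
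\eqref{Udot} the vector $U$ changes by $o(1)$. In both cases
$\zeta\to(\tau_c,\ell_c',U_c)\in\cS$, a contradiction.
\end{proof}

\begin{remark}
Event (i) includes the asteroids that start in a resonance, and those that hit
the planet after being deflected by an earlier deep encounter (the resonant
returns of \cite{VMGC}). The proof shows that their contribution to (i) is of
lower order.
\end{remark}

\begin{remark}
By \eqref{Imu} the vector $B$ is asymptotically uniform in the disk of radius
$b$. The ratio $|B|/b$ is the sine of the angle $\vartheta$ between the impact
velocity and the vertical. Thus $\vartheta$ has the classical limit density
$\sin2\vartheta$, whatever the amount of focusing.
\end{remark}

\section{Later crossings}
\label{s:later}

A solution followed backwards through an earlier crossing may have a deep
encounter there. We now show that this is rare when $\varrho$ is somewhat
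larger than $\mu$. In this section the planet is a point mass, and all the
entries into the ball of radius $\varrho$ are counted.

\begin{theorem}
Let $\varrho\ge N^3\mu$ and $\varrho\to0$. Let $\chi$ be continuous with
compact support in $\cO\times\R^3$. Then
\begin{equation}
\mathbb E\Bigl[\ \sum_{\rm entries}\chi(\zeta,B/b)\Bigr]
=\mathcal I_\mu(\chi)+o(\varepsilon_\mu)\,.
\label{meanformula}
\end{equation}
If \eqref{range} also holds, there is $\tau_0>0$ such that
\eqref{meanformula} remains true when we discard every entry that is preceded
by another one within a time $\tau_0/\mu$.
\label{several}
\end{theorem}
\begin{proof}
Using a partition of unity we may assume that the support of $\chi$ is small.
Then there are $T$ and a regular set $\cK$ with the following properties:
$\tau<T$ on the support, and for each $(\ell',U)$ in its projection the arc of
duration $T$ ending at $E(\ell',U)$ is regular and lies in the interior of
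$\cK$. Formula \eqref{Psi} still holds, where now $\kappa_j$ only requires that
the solution exist back to time $0$. Note that
$\varepsilon_\mu\asymp\varrho^2/\mu$ and $b\asymp\varrho$.

By \eqref{Ubounds}, the osculating elements at an entry are $E(\ell',U)+o(1)$.
For fixed time and position the map $w\mapsto n$ is a submersion. Hence the
entries with resonant $n$ carry a vanishing fraction of the flux, and the
corresponding parameters $(\ell',U,\beta)$ have measure $o(1)$.

Follow each of the other entries backwards for a time $T/\mu$, stopping it if
$r=N\mu$. By Theorem~\ref{averaging} and compactness, for small $\mu$ all these
solutions are controlled up to the stopping time. Let $\mathcal B$ be the set
of the entries that are stopped and occur at a time in $[0,1/\mu]$. We map each
of them to its stopping time and state. Outside a null set this map locally
preserves the flux. Its image lies on the sphere $r=N\mu$, with $E\in\cK$ and
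the time in an interval of length $C/\mu$. So the image has flux at most
$CN^2\mu$.

We claim that the map is at most $C\varrho/\mu$ to one. Entries with the same
image belong to one solution, which is controlled from the stopping time to the
last of them. By \eqref{convex}, $r$ exceeds $\delta$ between two entries, so
they are a time at least $c$ apart. By \eqref{shortd}, each entry except
possibly the first is preceded by an interval of length $c$ on which
$\dmin\le2\varrho$. The claim follows from Proposition~\ref{passage}(c),
applied backwards from the last entry.

Thus $\mathcal B$ has flux at most $CN^2\varrho$. By periodicity, being stopped
depends only on $(\ell',U,\beta)$. So the parameters of the stopped solutions
have measure at most $CN^2\mu/\varrho\le C/N$.

Along a subsequence, for almost every $(\ell',U,\beta)$ the solution is
therefore eventually non-resonant and not stopped. By
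Theorem~\ref{averaging} its elements converge to $\Phi^{-\tau}E(\ell',U)$ on
$[0,T]$. The proof of \eqref{Psilimit} now applies outside arbitrarily small
neighborhoods of the finitely many crossing times. This gives
\eqref{meanformula}.

For the last statement choose $\tau_0$ such that $(\tau_0,\ell',U)\in\cO_1$ for
all the $(\ell',U)$ under consideration. By Proposition~\ref{past}(a), along a
further subsequence almost no entry is eventually discarded, and
\eqref{Psilimit} is unchanged.
\end{proof}

\begin{remark}
Suppose that the arcs starting in the support of $\bar f$ are regular on
$[0,T]$ and have no crossing at $0$ or at $T$. Let $p_1,p_2,\dots$ be the
values of \eqref{pE} at their successive crossings. Computation \eqref{change}
applies to each crossing. So, under the assumptions of Theorem~\ref{several},
the mean number of entries with data near the predicted ones is
\[
(1+o(1))\int\sum_jp_j(E_0)\,f(E_0,\ell)\,dE_0\,d\ell\,.
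\]
For $\varrho=\mu^{1/3}$ this is the number of passages through the Hill sphere
mentioned in the Introduction.
\end{remark}

\section{Conclusions and future work}

We have shown that \"Opik's formula, evaluated along the generalized solutions
of the averaged problem, gives the leading term of the impact probability at a
transversal orbit crossing in the restricted 3-body problem. The uniform
distribution on the $b$-plane, which is assumed in the usual derivations, is a
consequence of the equations of motion. The rate of change of the signed orbit
distance, whose existence at the crossing was proved in \cite{GT}, is the only
quantity in the formula that is not given by 2-body dynamics.

The results are asymptotic, and the constants are too large to give error
bounds for the planets of the solar system. Several questions remain open. For
$\varrho\asymp\mu$ we have treated only the first crossing. For larger radii we
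have the contribution of each crossing, but we have not proved that impacts at
different crossings are asymptotically disjoint events. Our bound on earlier
returns stops at $\varrho\approx\mu^{2/3}$, whereas $p$ remains small up to
$\varrho\approx\mu^{1/2}$. In particular we do not obtain an exponential law
for the lifetime of an asteroid. Finally, \eqref{pE} diverges when the two
trajectories are tangent or $\nu=0$, and a different asymptotic formula is
needed in these cases.

\end{document}
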